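\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\mF}{\mathcal F}
\newcommand{\bdd}{\partial}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemC}{Lemma C}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Sutured Floer homology and the depth of taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
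Altman showed that vertices of the sutured Floer polytope carrying a group of rank one correspond to taut depth one foliations. We extend the existence half of this correspondence to groups of any rank. A taut balanced sutured manifold whose sutured Floer homology has rank less than $2^{k+1}$ has a taut foliation of depth at most $2k$. A face of the polytope carrying rank less than $2^{k+1}$ gives a taut foliation of depth at most $2k+1$ in the corresponding direction. This proves a conjecture of Juh\'asz, without its hypothesis $H_2(M)=0$. The best earlier bound was $2^{k+6}$.

We also show that the bound $2k$ is attained for $k\le 2$, that logarithmic growth in the rank is optimal, and that a stronger bound which Juh\'asz asked about is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Heegaard Floer homology recognises the simplest taut foliations. Let $F$ be a connected norm-minimising surface of genus at least two in a closed irreducible 3-manifold $Y$. Ni proved that $F$ is a leaf of a depth zero foliation, that is, a fibre, if the extremal group $HF^+(Y|F)$ has rank one \cite{Ni09}. Similarly, a taut balanced sutured manifold $(M,\gamma)$ is a product if and only if $SFH(M,\gamma)$ has rank one \cite{Ju08,Ju10}.

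Altman went one level deeper. For $\alpha\in H_2(M,\bdd M)$, let $SFH_\alpha(M,\gamma)$ be the summand carried by the face of the sutured Floer polytope on which $\alpha$ is minimal. She proved that this group has rank one exactly when $\alpha$ is the class of a taut depth one foliation with no interior compact leaves \cite[Thm.\,A]{Al}. She assumed that $(M,\gamma)$ is strongly balanced and that $H_2(M)=0$. Altman, Friedl and Juh\'asz removed both assumptions \cite{AFJ}.

This paper concerns larger ranks. Gabai showed that taut sutured manifolds have taut foliations of finite depth \cite{Ga83}. Juh\'asz proved that if $H_2(M)=0$ and $\rk SFH(M,\gamma)<2^{k+1}$, then $2k$ surface decompositions reduce $(M,\gamma)$ to a product \cite[Prop.\,7.6]{Ju10}. He conjectured that there is then a taut foliation of depth at most $2k$; see \cite[Conj.\,1.1]{Li}. The difficulty is that Gabai's construction controls depth only for well-groomed surfaces, and half of Juh\'asz's surfaces need not be well-groomed. The best bound known to us is Li's, which gives depth at most $2^{k+6}$ when $H_2(M)=0$ \cite{Li}.

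\subsection{Statements of results}

Ranks are taken over $\bF=\bZ/2$; see Remark \ref{rmk:coeff} for other coefficients. Foliations are continuous, as are Gabai's finite depth foliations.

\begin{thmA}
Let $(M,\gamma)$ be a taut balanced sutured manifold.
\begin{enumerate}
\item If $\rk SFH(M,\gamma)<2^{k+1}$, then $(M,\gamma)$ has a taut foliation of depth at most $2k$.
\item Let $0\ne\alpha\in H_2(M,\bdd M)$. If $\rk SFH_\alpha(M,\gamma)<2^{k+1}$, then $(M,\gamma)$ has a taut foliation of depth at most $2k+1$ with a finite union $L$ of leaves of depth at most one such that $\alpha-[L]$ is represented by tori. If $k=0$, or if $M$ contains no non-separating torus, then $[L]=\alpha$.
\end{enumerate}
\end{thmA}

Part (1) is Juh\'asz's conjecture with no condition on $H_2(M)$. The case $k=0$ of part (2) gives the depth one foliations of \cite{Al,AFJ}.

\begin{cor}\label{cor:knots}
\begin{enumerate}
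\item Let $K$ be a null-homologous knot of genus $g$ in a rational homology sphere $Y$, with irreducible exterior. If $\rk\hfk(Y,K,g)<2^{k+1}$, then every minimal genus Seifert surface is a leaf of a taut foliation of the exterior of depth at most $2k$.
\item Let $F$ be a connected norm-minimising surface of genus at least two in a closed irreducible 3-manifold $Y$. If $\rk HF^+(Y|F)<2^{k+1}$, then $F$ is a leaf of a taut foliation of depth at most $2k$.
\end{enumerate}
\end{cor}

Our second theorem limits how far these bounds can be improved.

\begin{thmB}
For $j\ge1$ there are genus one knots $K_j$ in rational homology spheres $Y_j$, with irreducible exteriors, such that the following hold.
\begin{enumerate}
\item Every taut foliation of the exterior of $K_j$ has depth at least $2j$.
\item The ranks $r_j=\rk\hfk(Y_j,K_j,1)$ satisfy $r_1=2$, $r_2=6$ and $r_j\le\kappa^j$ for a constant $\kappa$.
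\end{enumerate}
\end{thmB}

Cutting along Seifert surfaces, we see that the bound in Theorem A(1) is attained for $k=1$ and $k=2$. It is also optimal up to a constant factor for all $k$. Juh\'asz asked whether a knot in a rational homology sphere whose top group has rank less than $2^k$ has depth bounded by $k$ \cite[Question 9.14]{Ju08}. The knot $K_2$ has rank $6<2^3$ and depth four, so the answer is no. We do not determine the best bound for $k\ge3$.

The key step is Lemma C below. It involves an extension $\rho$ of the rank of $SFH$ to manifolds in which $R(\gamma)$ may have closed components. It also involves a version $\delta$ of depth that cannot increase when product handles are attached. The terms are defined in Sections \ref{sec:sutured} and \ref{sec:foliations}.

\begin{lemC}
Let $M$ be a connected, prime, admissible sutured manifold that is not a product. Then there is an admissible sutured manifold $M''$ with
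\[
\rho(M'')\le\tfrac12\rho(M)\qquad\text{and}\qquad\delta(M)\le\delta(M'')+2 .
\]
\end{lemC}

\begin{rmk}
The scheme of cutting along horizontal surfaces, then along product annuli, and then halving the rank is Juh\'asz's \cite{Ju10}. Proposition \ref{prop:halve} extends a cut-and-paste argument of Ni and Juh\'asz \cite{Ni07,Ju08,Ju10}. Cutting product regions along non-separating annuli, and extending a surface across what remains, appear in \cite{Li}. The new points are the invariant $\delta$, which dispenses with well-groomed surfaces, the treatment of the product region in a single step, and the treatment of closed surfaces.

Cantwell and Conlon first obtained knots of large depth by iterating a satellite operation \cite{CC}. Our examples combine that idea with Juh\'asz's observation that a product region can collapse the polytope to a point \cite[\S7]{Ju10}.
\end{rmk}

\subsection{Organisation of the article}

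Section \ref{sec:sutured} recalls sutured manifolds and their Floer homology, and defines $\rho$. Section \ref{sec:foliations} defines $\delta$ and estimates it under decompositions. In Section \ref{sec:bound} we prove Lemma C and then Theorem A. Section \ref{sec:examples} contains the examples of Theorem B.

\section{Sutured manifolds}\label{sec:sutured}

\subsection{Notation}

We write $M$ for $(M,\gamma)$, $R=R_+\cup R_-$ for $R(\gamma)$, and $M_S$ for the result of decomposing along $S$. We regard $\gamma$ as $s(\gamma)\times I$, with fibres running from $R_-$ to $R_+$. There are no toroidal sutures, and $M$ has no closed components. We identify $H^1(M)$ with $H_2(M,\bdd M)$. The number of components of $X$ is $\abs X$, and $g(\bdd M)$ is the sum of the genera of the components of $\bdd M$.

\subsection{Sutured manifolds and well-behaved surfaces}

For the basic definitions see \cite{Ga83} or \cite[\S2]{Al}. We call $M$ \emph{admissible} if it is taut and no component of $R$ is a sphere or a torus. Taut balanced manifolds are admissible. The base of a product may be closed or disconnected.

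Closed curves of $\bdd S\cap R$ are always required to be essential in $R$. Sliding a circle of $\bdd S$ from $\gamma$ into $R_\pm$ does not change $M_S$. The surface $S$ is \emph{groomed} if it meets each component $V$ of $R$ in one of two ways: in parallel, coherently oriented, non-separating circles, or in arcs that meet each component of $\bdd V$ with constant sign. We call $M$ \emph{reduced} if every incompressible product annulus is isotopic to a component of $\gamma$.

We use the following results for admissible manifolds.

\begin{itemize}
\item[(G1)] If $M_S$ is taut and $R(M)$ contains no sphere or torus, then $M$ is taut. Decomposing along product discs or incompressible product annuli preserves tautness \cite[Lem.\,3.5, 3.12]{Ga83}.
\item[(G2)] Every class $\alpha\neq0$ is represented by a groomed surface $S$ with $M_S$ taut. The surfaces for $\alpha$ and $-\alpha$ can be chosen to meet $R$ in the same curves, oppositely oriented \cite[Lem.\,0.6, 0.7]{Ga87}.
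\item[(G3)] A sequence of taut decompositions along connected groomed surfaces with non-empty boundary turns $M$ into a product \cite[Thm.\,4.2]{Ga83}.
\item[(G4)] Decomposing along some family of incompressible product annuli makes $M$ reduced. In a connected reduced manifold that is not a product, every product disc is isotopic into $\gamma$ \cite[Prop.\,2.16, Lem.\,2.13]{Ju10}.
\end{itemize}

By (G1), deleting the tori from a surface that gives a taut decomposition leaves such a surface.

\begin{deff}
Let $\Sigma$ be an oriented surface, possibly non-compact, with no sphere or torus components. Identify a compact 1-manifold $b\subset\bdd\Sigma$ with a submanifold of $s(\gamma)$. Gluing along $b\times I$ gives the \emph{enlargement} $M\cup(\Sigma\times I)$ of $M$ by $\Sigma$. A \emph{cap} is a compact component of $\Sigma$ whose boundary is non-empty and contained in $b$.
\end{deff}

\begin{deff}
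A decomposing surface $H$ is \emph{horizontal} if $\bdd H$ consists of one circle in each component of $\gamma$, no component of $H$ is a sphere or torus, and $M_H$ is taut. We call $M$ \emph{prime} if every component of every horizontal surface is parallel to a component of $R$.
\end{deff}

Unlike in \cite{Ju10}, $H$ may have closed components and need not be homologous to $R_+$.

\begin{lemma}\label{lem:horizontal}
Let $M$ be connected, admissible and not a ball. Let $Q$ be a surface without spheres or discs, homologous to $R_+$ in $H_2(M,\gamma)$, whose boundary is one circle in each component of $\gamma$. Then $\chi(Q)\le\chi(R_+)$. If equality holds, deleting the tori from $Q$ leaves a horizontal surface $H$.
\end{lemma}

\begin{proof}
The inequality holds because $R_+$ is norm-minimising. Tori have norm zero, so in the case of equality $H$ and $R_\pm\sqcup H$ are norm-minimising in $M$. Hence $R_\pm(M_H)$ is norm-minimising in $M_H$. The sutures are essential in $M$, so $H$ is incompressible and $M_H$ is irreducible.
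\end{proof}

\subsection{Sutured Floer homology}

Let $N$ be taut and balanced. A $\Spin^c$ structure is \emph{outer} for a surface $S$ if it is represented by a unit vector field that is nowhere opposite to the normal of $S$. For a closed surface $F$ in a closed manifold $Y$, let $HF^+(Y|F)$ be the summand on which $\langle c_1,F_i\rangle=\chi(F_i)$ for all components $F_i$ of $F$. Define $SFH(N|F)$ in the same way. We use the following facts.

\begin{itemize}
\item[(F1)] Suppose $S$ has no closed components, and its circles in each component of $R$ are parallel, coherently oriented and homologically non-trivial. Then $SFH(N_S)$ is the sum of the groups $SFH(N,\fs)$ with $\fs$ outer. The isomorphism respects $\langle c_1,F\rangle$ for closed surfaces $F$ disjoint from $S$. If $N_S$ is taut, this sum is $SFH_{[S]}(N)$. See \cite[Thm.\,1.3]{Ju08}, \cite[\S\S4--5]{Ju10} and \cite{AFJ}.
\item[(F2)] The rank is multiplicative under disjoint union. It is $1$ for products, and $2$ for a solid torus with four longitudinal sutures. It is unchanged by decomposing along a product disc, along a horizontal surface that is homologous to $R_+$ and has no closed components, or along a product annulus with a boundary curve that is non-zero in $H_1(R)$. See \cite{Ju06,Ju08,Ju10} and \cite[Prop.\,7.18]{FJR}.
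\item[(F3)] A \emph{closure} $(Y,\bar R)$ of $N$ is obtained by attaching a connected product of large genus along all the sutures and identifying the two resulting boundary components, which become $\bar R$. Then $SFH(N)\cong HF^+(Y|\bar R)$ \cite{Le,BS}. The isomorphism is induced by an inclusion of Heegaard diagrams \cite[Thm.\,3.44]{LY}, so it respects $\langle c_1,F\rangle$ for closed $F\subset N$. In particular the adjunction inequality $\abs{\langle c_1(\fs),F\rangle}\le-\chi(F)$ holds on the support of $SFH(N)$, for connected $F$ of positive genus.
\item[(F4)] Let $F,F'\subset Y$ be disjoint connected surfaces of the same genus, at least two, whose union disconnects no component of $Y$. Cutting along them and regluing crosswise does not change $HF^+(Y|F\cup F')$. The isomorphism is a cobordism map, and respects $\langle c_1,\cdot\rangle$ on surfaces disjoint from $F\cup F'$. This is the excision theorem of Kronheimer and Mrowka \cite[Thm.\,3.1]{KM}; see \cite[\S3]{LY} for the Heegaard Floer version.
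\end{itemize}

\subsection{Closed components of $R$}

When $H_2(M)\ne0$ we must decompose along closed surfaces, and this leaves the class of balanced manifolds. If $C$ is a family of disjoint essential curves in $R$, let $M^C$ be obtained by adding a pair of sutures parallel to each curve of $C$.

\begin{lemma}\label{lem:double}
Let $M$ be admissible and let $c\subset R$ be an essential curve. Then $M^c$ is admissible. If $M$ is balanced, then $\rk SFH(M^c)=2\rk SFH(M)$.
\end{lemma}

\begin{proof}
Say $c\subset R_+$, and let $a\subset R_-(M^c)$ be the new annulus. Push the old $R_+$ and $a$ into the interior. Decomposing along the resulting surface gives $M$, the product $a\times I$, and an enlargement of the solid torus with four longitudinal sutures by $R_+\setminus N(c)$. These are taut, so $M^c$ is taut.

If $M$ is balanced, a cap of this enlargement has one boundary circle and hence positive genus. Non-separating product annuli and product discs therefore reduce the enlargement to the solid torus and some products. Now apply (F2).
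\end{proof}

For admissible $M$, choose $C$ to meet every closed component of $R$. Then $M^C$ is balanced, and we set
\[
\rho(M)=2^{-\abs C}\rk SFH(M^C).
\]
Curve graphs of closed surfaces of genus at least two are connected. So any two choices of $C$ are related by adding and deleting curves, and $\rho(M)$ is well defined by Lemma \ref{lem:double}. It equals $\rk SFH(M)$ when $M$ is balanced.

\begin{lemma}\label{lem:rho}
The number $\rho$ is multiplicative under disjoint union and equals $1$ on products. It is unchanged by decomposing along product discs and incompressible product annuli.
\end{lemma}

\begin{proof}
Given a product annulus, choose $C$ disjoint from it and containing a curve on each side of its top boundary curve. That curve then lies in an annular component of $R_+(M^C)$, so (F2) applies. A product over a closed surface becomes balanced after one such decomposition. The rest is immediate from (F2).
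\end{proof}

\begin{lemma}\label{lem:closed}
Let $N$ be taut and balanced. Let $F\subset N$ be a closed connected surface of genus at least two with $N_F$ taut. Add a pair of sutures along an essential curve on each copy of $F$ in $N_F$, and call the result $N'$. Then $SFH(N')\cong SFH(N|F)\otimes\bF^4$, respecting $\langle c_1,\cdot\rangle$ on closed surfaces disjoint from $F$.
\end{lemma}

\begin{proof}
Let $Z$ be $F\times I$ with the corresponding pair of sutures on each boundary component, and let $F'=F\times\{\frac12\}$. By Lemma \ref{lem:rho}, $SFH(Z)$ has rank $4$. A relative $\Spin^c$ structure is standard on the boundary, so $\langle c_1,F'\rangle=\chi(F)$ for all of them.

Take a closure of $N\sqcup Z$. Since $N_F$ is taut, $F$ is not null-homologous in $N$, so $F\cup F'$ does not disconnect the closure. Excision along $F$ and $F'$ produces a closure of $N'$. The two reglued surfaces are parallel to components of $\bdd N'$, so the conditions they impose on $c_1$ again hold automatically. Now apply (F3) and (F4).
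\end{proof}

Let $S\subset M$ be groomed, with no torus components and with $M_S$ taut. Choose $C$ disjoint from $S$, with one curve in each closed component $V$ of $R$, parallel to $\bdd S$ if $S$ meets $V$. Let $O_S\subset\Spin^c(M^C)$ consist of the structures that are outer for the union of the non-closed components of $S$ and satisfy $\langle c_1,F\rangle=\chi(F)$ for each closed component $F$.

\begin{prop}\label{prop:decomp}
In this situation $M_S$ is admissible, and
\[
\rho(M_S)=2^{-\abs C}\sum_{\fs\in O_S}\rk SFH(M^C,\fs)\le\rho(M).
\]
Moreover, $\rho\ge1$ for every admissible manifold.
\end{prop}

\begin{proof}
As $S$ is groomed, every closed component of $R(M_S)$ is a copy of a component of $R$ or of $S$. So $M_S$ is admissible. Apply (F1) to the non-closed components of $S$ in $M^C$, and then Lemma \ref{lem:closed} to each of the $m$ closed components. This shows that $4^m$ times the sum is $\rk SFH((M_S)^{C'})$, where $\abs{C'}=\abs C+2m$. That is the formula. The last claim follows from the inequality and (G3).
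\end{proof}

\section{Foliations on sutured manifolds}\label{sec:foliations}

\subsection{Foliations and depth}

A foliation of $M$ is co-oriented, tangent to $R$, and transverse to $\gamma$ with no Reeb annuli in $\gamma$. It is \emph{taut} if every leaf meets a closed transversal or a transversal from $R_-$ to $R_+$. For a knot exterior we take $\gamma$ to be the whole boundary.

A leaf $L$ \emph{accumulates} on a leaf $L'$ if, in some transversal, a point of $L'$ is a limit of other points of $L$. A \emph{chain of length $d$} is a sequence of leaves $L_0,\dots,L_d$, each accumulating on the next. The \emph{depth} of a foliation is the supremum of the lengths of its chains. On a compact manifold this is Gabai's depth, because leaves of finite depth are proper. We also use it on non-compact manifolds.

A foliation of an enlargement $M\cup(\Sigma\times I)$ is \emph{good} if it is transverse to the $I$-fibres of $\gamma$ and of $\Sigma\times I$, and no leaf is a sphere or torus.

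\begin{lemma}\label{lem:taut}
A good foliation of a compact sutured manifold is taut.
\end{lemma}

\begin{proof}
Double along $R$. Leaves that meet $\gamma$ meet the doubled fibres, which are closed transversals. Any other leaf that meets no closed transversal is a torus \cite{Go}, and there are none. A closed transversal in the double restricts to closed transversals and transversals from $R_-$ to $R_+$.
\end{proof}

The same argument applies after gluing $R_+$ to $R_-$.

\subsection{Stable depth}

Let $M^*$ be the enlargement of $M$ by a single disc $D$, attached along one short arc in each suture.

\begin{deff}
The \emph{stable depth} $\delta(M)$ is the least depth of a good foliation of $M^*$.
\end{deff}

Products have stable depth zero. The next lemma shows in particular that $\delta(M)$ does not depend on the choices made, and that $M$ itself has a good foliation of depth at most $\delta(M)$.

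\begin{lemma}\label{lem:enlarge}
Every enlargement $M^+$ of $M$ without caps has a good foliation of depth at most $\delta(M)$. Hence $\delta(M^+)\le\delta(M)$ if $M^+$ is compact.
\end{lemma}

\begin{proof}
A good foliation of $M^*$ restricts to a foliated $I$-bundle over the connected space $W=s(\gamma)\cup D$. Let $\Sigma_1$ be the union of the components of $\Sigma$ that meet $b$. There are no caps, so up to homotopy $\Sigma_1$ is obtained from $b$ by attaching cells of dimension at most one. The inclusion $b\to W$ therefore extends to a map $\Sigma_1\to W$. Pull the foliated bundle back by this map, keep the given foliation on $M$, and use the product foliation over $\Sigma\setminus\Sigma_1$.

The induced map $M\cup(\Sigma_1\times I)\to M^*$ takes leaves into leaves and is a local homeomorphism on transversals. So it takes chains to chains. A leaf that enters $\Sigma_1\times I$ is non-compact or has boundary, so no spheres or tori are created. For the last statement, $(M^+)^*$ is again an enlargement of $M$ without caps.
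\end{proof}

\begin{lemma}\label{lem:free}
For admissible manifolds, $\delta(M_1\sqcup M_2)\le\max\{\delta(M_1),\delta(M_2)\}$. If $H$ is horizontal, then $\delta(M)\le\delta(M_H)$.
\end{lemma}

\begin{proof}
Gluing foliations along compact leaves does not increase depth, since a chain ends when it reaches such a leaf.

Cutting $M^*$ along $H\cup(D\times\{\frac12\})$ gives an enlargement of $M_H$ without caps. For the disjoint union, cut $(M_1\sqcup M_2)^*$ along the surface made of $D\times\{\frac12\}$ and push-offs of the non-closed components of $R_+(M_1)$ and $R_-(M_2)$. This gives enlargements of $M_1$ and of $M_2$ without caps. In both cases apply Lemma \ref{lem:enlarge} and glue.
\end{proof}

\subsection{Spinning}\label{sec:spin}

We describe Gabai's spinning construction \cite[\S5]{Ga83} for an arbitrary decomposing surface $S$. Tilt $S$ so that it is positively transverse to the fibres of $\gamma$, and put $J=S\cap R$. Attach a collar $R\times[0,\infty]$ to $M$ along $R\times\{0\}$.

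Call a direction across $J$ \emph{outward} if it is opposite to the co-orientation of $S$ on $R_+$, or agrees with it on $R_-$. Choose $u\colon R\to\bR/\bZ$ with $u^{-1}(0)=J$ that increases by one outward across a thin neighbourhood of each component of $J$, and equals $\frac14$ elsewhere. Set
\[
E=\{(x,t)\in R\times[0,\infty): t\equiv u(x)\bmod 1\},\qquad L=S\cup E.
\]
We call $L$ the \emph{spun surface}. It is co-oriented, and it is closed in the complement of $R\times\{\infty\}$. Its components that miss $S$ are parallel copies of components of $R$.

The surface $E$ cuts each vertical line of the collar into an initial segment and segments of length one. The initial segments, together with $M$ cut along $S$, form a copy of $M_S$ whose sutures contain the walls $J\times[0,1]$. The wall over a component of $J$ belongs to the side from which the outward direction departs. The unit segments form $E\times I$, glued along these walls. So cutting along $L$ gives the enlargement of $M_S$ by $E$. Let
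\[
M\langle S\rangle=M_S\cup\bigl((\text{caps of }E)\times I\bigr).
\]

To locate the caps, write $E$ as a union of sheets $(W,k)$, where $W$ is a component of $R\setminus J$ and $k\ge0$. Crossing $J$ outward leads from $(W,k)$ to a sheet $(W',k+1)$. The sheet $(W,0)$ is attached to the walls through which $W$ is entered in the outward direction. Call $W$ a \emph{sink} if it is adjacent to $J$, is disjoint from $\bdd R$, and cannot be left in the outward direction. A highest sheet of a cap lies over a sink.

\begin{lemma}\label{lem:spin}
Let $M$ be admissible. Suppose that $M_S$ is taut, that $S\cap\gamma$ consists of arcs, and that no component of $L$ is a sphere or torus. Then $M_S$ and $M\langle S\rangle$ are admissible, and
\[
\rho(M\langle S\rangle)=\rho(M_S),\qquad\delta(M)\le\delta(M\langle S\rangle)+1 .
\]
This bound is realised by a foliation in which the components of $L$ are leaves of depth at most one.
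\end{lemma}

\begin{proof}
Closed components of $R(M_S)$ and $R(M\langle S\rangle)$ are copies of components of $L$. No cap is a disc, because the circles of $J$ are essential. So (G1) and Lemma \ref{lem:rho} give admissibility and the equality.

Attach $D\times I$ away from $S$, and spin $S$ in $M^*$. Caps do not reach $\bdd R$, so they are the same as in $M$. Cutting along the spun surface therefore gives an enlargement $U$ of $M\langle S\rangle$ without caps. Foliate $U$ by Lemma \ref{lem:enlarge} and reglue.

For $t\ge1$ the leaves are transverse to the vertical lines and lie between consecutive sheets of the spun surface. Hence adding $R(M^*)\times\{\infty\}$ as leaves gives a good foliation of $M^*$. The spun surface accumulates only on these boundary leaves. So a chain in $M^*$ consists of a chain in $U$ followed by at most one boundary leaf.
\end{proof}

\section{The depth bound}\label{sec:bound}

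\subsection{Reduced prime manifolds}

Throughout this subsection $G$ is connected, admissible, reduced and not a product. In particular no component of $R$ is a disc.

\begin{lemma}\label{lem:annuli}
\begin{enumerate}
\item An annular component of a horizontal surface in $G$ is parallel to a component of $R$.
\item If $G$ is prime, every annulus with boundary in $R$ is zero in $H_2(G,\bdd G)$.
\item If $G$ is prime and $R$ has an annular component $a$, then either $a$ lies in a torus of $\bdd G$ with two sutures, or $G$ is a solid torus with four sutures.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Slide one boundary circle into $R_+$ and the other into $R_-$. The result is an incompressible product annulus, so it is isotopic to a component of $\gamma$. The original annulus is thus parallel to an annulus of $\bdd G$ joining two distinct sutures and containing one or two components of $R$. The two sutures are oppositely oriented, so it contains exactly one.

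For (2) and (3), let $A$ be an incompressible annulus with $\bdd A\subset R_+$. Lemma \ref{lem:horizontal} applies to the frontier of a regular neighbourhood of $R_+\cup A$. By primeness, each component $F$ of the frontier other than a torus cobounds a product region $P$ with a component $V'$ of $R$.

Suppose that $P$ lies on the side of $F$ away from $R_+\cup A$. The decomposition along the horizontal surface is taut, so $V'\subset R_-$. Hence:
\begin{itemize}
\item[$(*)$] every essential curve of $R_+\setminus A$ that lies over $F$ is joined to $V'$ by a product annulus.
\end{itemize}

(2) Compressible annuli and product annuli are null-homologous. So is any annulus with a boundary curve parallel to a suture, as we can slide it to a product annulus. By symmetry it remains to treat an annulus $A$ as above with neither boundary curve parallel to a suture.

Let $c\subset V$ be a boundary curve of $A$. Since $V$ is not a torus, some component of $V\setminus\bdd A$ adjacent to $c$ has negative Euler characteristic. Let $F$ contain its push-off. As $G$ is reduced and $c$ is not parallel to a suture, $(*)$ is impossible. So $P$ contains $V\cup A$, and $V'=V$. Since $H_2(P,V)=0$, the annulus is null-homologous.

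(3) Say $a\subset R_-$, with adjacent sutures $s_1,s_2$ and adjacent components $V_1,V_2$ of $R_+$. Let $A$ be a push-off of $a$ together with these two sutures, and let $F$ be the push-off of $V_1\cup a\cup V_2$. If $F$ is a torus, the first alternative holds.

Otherwise $P$ cannot lie on the side containing both $a$ and $V_1$. So $(*)$ applies, with $V'\ne a$. The product annulus starting from a curve of $V_i$ parallel to $s_i$ is isotopic to a suture adjacent to $V'$, and this suture is not $s_i$. Hence $V_1$ and $V_2$ are annuli. Then $F$ is an annulus, and $G$ is a solid torus with four sutures.
\end{proof}

\begin{prop}\label{prop:halve}
Suppose $G$ is prime and $\beta\in H^1(G)$ is non-zero on $\bdd G$. Then there is a groomed surface $S$ without torus components such that $G_S$ is taut, $\rho(G_S)\le\frac12\rho(G)$, and $[S]$ differs from $\beta$ or $-\beta$ by classes of tori.
\end{prop}

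\begin{proof}
Take surfaces $S_\pm$ representing $\pm\beta$ as in (G2), and let $S_\pm'$ be obtained by deleting their tori. We may use the same family $C$ for both. If the support of $SFH(G^C)$ misses $O_{S_+'}\cap O_{S_-'}$, then Proposition \ref{prop:decomp} gives $\rho(G_{S'_+})+\rho(G_{S'_-})\le\rho(G)$, and we are done. So suppose that some $\fs$ in the support lies in both sets. We show that $\beta$ vanishes on $\bdd G$.

\smallskip\noindent\emph{Step 1: the oriented sum.}
Spin $S_\pm$ to surfaces $L_\pm$, using the functions $\pm u$. Cutting along $L_\pm$ gives an enlargement of a taut manifold with no disc caps, so $L_\pm$ is incompressible. Far out in the collar, $L_+\cap L_-$ consists of parallel copies of $J$. After a compactly supported isotopy, the surfaces are transverse and every circle of intersection is essential in both.

Let $Q$ be their oriented sum. It has no spheres. It is positively transverse to the fibres of $\gamma$, so its boundary curves are parallel to sutures and it has no discs. Far out in the collar it consists of parallel copies of $R$.

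As $Q$ is dual to $\beta-\beta=0$, there is an integer-valued function on its complement that increases by one across $Q$. This function tends to $\pm\infty$ at $R_\pm$. Let $Q_i$ be the part of $Q$ between the values $i-1$ and $i$. Each $Q_i$ is compact and satisfies the hypotheses of Lemma \ref{lem:horizontal}. For large $\abs i$ it is parallel to $R_+$ or $R_-$.

\smallskip\noindent\emph{Step 2: each $Q_i$ is norm-minimising.}
Represent $\fs$ by a vector field. Modify it near $C$, away from $S_\pm$, so that it satisfies the boundary conditions of $G$. Extend it vertically over the collar, and call the result $v$.

Let $P$ be a surface whose normal is nowhere opposite to $v$ outside a compact subset of its interior. There $v^\perp$ is canonically identified with $TP$. Let $e(P)$ be the Euler number of $v^\perp|_P$ minus that of $TP$, relative to this identification. As for closed surfaces, $e$ depends only on $\fs$ and $P$, and is additive under oriented sums.

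By the choice of $\fs$ we have $e(S_\pm')=0$, and $e$ vanishes on tori by the adjunction inequality. So $e(L_\pm)=0$. On the other hand, trivialise $v^\perp$ over $\gamma$ by the direction of the sutures. The relative Euler class takes the value $\chi(R_+)$ on $[Q_i]=[R_+]$. Therefore
\[
0=e(L_+)+e(L_-)=e(Q)=\sum_i\bigl(\chi(R_+)-\chi(Q_i)\bigr).
\]
By Lemma \ref{lem:horizontal}, every term is zero. By primeness, every component of $Q$ other than a torus is parallel to a component of $R$.

\smallskip\noindent\emph{Step 3: representing $\beta$ by annuli.}
For each component of $R$, take the largest product region between it and a component of $Q$. These regions are disjoint, since $G$ is not a product. Their complement $W$ is a copy of $G$. Its top and bottom lie in $Q$, and its interior meets $Q$ only in tori.

Each component of $L_+\cap L_-$ leaves a band, an annulus or a rectangle, that joins two sheets of $Q$ and has interior disjoint from $Q$. The surface $L_+$ is isotopic to the union of these bands with the pieces of $Q$ that came from $L_+$. Push the pieces lying in $\bdd W$ out of $W$. The pieces lying in tori are annuli or whole tori, because all circles of intersection were essential. The rectangles have their sides on components of $Q$ with boundary, so those in $W$ are product discs.

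Thus $\beta$ is represented in $W\cong G$ by product discs, annuli with boundary in $R$, and tori. By (G4) and Lemma \ref{lem:annuli}(2), it is represented by tori alone. So it vanishes on $\bdd G$.
\end{proof}

\subsection{The product region}

\begin{lemma}\label{lem:guts}
Let $M$ be connected, prime, admissible and not a product. Then $M=G\cup(\Sigma\times I)$, where $\Sigma$ is compact, has no disc components and is attached along whole sutures. Here $G$ is connected, admissible, reduced, prime and not a product.
\end{lemma}

\begin{proof}
Decompose as in (G4), and let $G$ be the union of the components that are not products. We must show that $G$ is connected and prime. We use the fact that incompressible product annuli in a product are vertical, and so cut it into products.

Suppose $G=G_1\sqcup G_2$ with both parts non-empty. Call a component of $\Sigma$ \emph{mixed} if it meets both. Lemma \ref{lem:horizontal} applies to the push-offs of
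\[
R_+(G_1)\cup\Sigma\cup R_-(G_2)\qquad\text{and}\qquad R_-(G_1)\cup\Sigma\cup R_+(G_2).
\]
Consider a component of either surface that contains a mixed component. It cannot be parallel to a component of $R(M)$, since the product region would contain a component of $G$. So it is a torus.

Let $V$ be a component of $R_+(M)$ containing a mixed component. Cut $V$ along the boundaries of the mixed components. Every piece is an essential subsurface of one of these tori. So $V$ is a torus, contrary to admissibility. Hence $G$ is connected.

Now let $H\subset G$ be horizontal. By (G1), deleting the tori from $H\cup(\Sigma\times\{\frac12\})$ leaves a horizontal surface in $M$. A component $H_0$ of $H$ with $\chi(H_0)<0$ is not deleted, so it lies in a component parallel to a component of $R(M)$. Cutting that product region along the annuli between $G$ and $\Sigma\times I$ shows that $H_0$ is parallel to a component of $R(G)$. Annular components are handled by Lemma \ref{lem:annuli}(1).
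\end{proof}

A class in $H^1(G)$ extends over $M$ exactly when it vanishes on the boundary of each cap. The caps may obstruct every class to which Proposition \ref{prop:halve} applies. One spinning is enough to remove this obstruction.

\begin{lemma}\label{lem:open}
In the situation of Lemma \ref{lem:guts}, there is an admissible enlargement $M'=G\cup(\Sigma'\times I)$ of the same kind with $\delta(M)\le\delta(M')+1$, and a class $\beta\in H^1(G)$ that is non-zero on $\bdd G$ and vanishes on the boundary of every cap of $\Sigma'$.
\end{lemma}

\begin{proof}
The image of $H_1(\bdd G)$ in $H_1(G)$ has rank $g=g(\bdd G)$. So it suffices to arrange that the boundaries of the caps span a subgroup of rank less than $g$. If some component of $R(G)$ has positive genus, the sutures already span such a subgroup, and we take $M'=M$. Assume then that all components of $R(G)$ are planar. Each has at least two boundary circles, as does each planar cap.

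Choose a non-separating curve in each cap of positive genus, and one boundary circle of each planar cap. Let $B$ be the set of these boundary circles. We can arrange that
\begin{itemize}
\item[$(**)$] every component of $R_+(G)$ has a boundary circle that is not in $B$.
\end{itemize}
Indeed, consider the sets of boundary circles of the planar caps and of the components of $R_+(G)$. Each set has at least two elements, and each circle lies in at most two sets. By Hall's theorem they have distinct representatives.

Let $A$ be the union of the product annuli over all the chosen curves, with those over $B$ co-oriented from $G$ into $\Sigma$. Across $B$, the outward direction points into $G$ on $R_+(M)$ and into $\Sigma$ on $R_-(M)$.

A sink in $R_+(M)$ contains no component of $\Sigma$, since each of these meets $\bdd R$ or provides an outward exit. It would therefore be a component of $R_+(G)$ violating $(**)$. So there are no caps of $E$ over $R_+$. In particular no component of the spun surface that meets $A$ is closed. Lemma \ref{lem:spin} now applies, and we set $M'=M\langle A\rangle$.

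The old caps have all been opened. The caps of $\Sigma'$ are the caps of $E$ over $R_-$; let $q$ be their number. They are attached to $G$ along circles of $B$, because a sheet over a cap of positive genus continues to infinity. A cap attached along a circle of $B$ contains the sheet $(W,0)$, where $W$ is the region containing the corresponding planar cap of $\Sigma$. This region contains a component of $R_-(G)$, and different caps of $E$ give different regions. Hence
\[
q\le\abs B\qquad\text{and}\qquad q\le\abs{R_-(G)}.
\]
Also, a sink in $R_-(M)$ contains a component of $R_-(G)$ whose boundary circles all lie on planar caps and outside $B$. If there is no such component, then $q=0$. By Lemma \ref{lem:annuli}(3), there are three cases.

\smallskip\noindent\emph{Case 1: some component of $\bdd G$ is not a torus.}
Let $t$ be the number of tori in $\bdd G$. Each contains one component of $R_-(G)$, and the other components of $R_-(G)$ have negative Euler characteristic. Since $\chi(R_-(G))=\frac12\chi(\bdd G)=\abs{\bdd G}-g$, we get
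\[
q\le t-\chi(R_-(G))=g-(\abs{\bdd G}-t)<g .
\]

\noindent\emph{Case 2: $\bdd G$ consists of $g$ tori with two sutures each.}
By $(**)$, each torus contains at most one circle of $B$. If $\abs B<g$, then $q<g$. If $\abs B=g$, every component of $R_-(G)$ has a boundary circle in $B$, so $q=0$.

\smallskip\noindent\emph{Case 3: $G$ is a solid torus with sutures $s_1,\dots,s_4$ in cyclic order.}
Suppose the boundary of every planar cap is null-homologous in $G$. Then we leave the planar caps uncut and use only the non-separating curves. There are no sinks, and the remaining caps impose no condition on $\beta$.

Otherwise, after renumbering, some planar cap has boundary $s_1\cup s_3$ or $s_1\cup s_2\cup s_3$. It is the only planar cap, since annuli on both $s_1\cup s_3$ and $s_2\cup s_4$ would make $R(M)$ a union of tori. Take $B=\{s_1\}$ in the first situation and $B=\{s_2\}$ in the second. Then $(**)$ holds. Each component of $R_-(G)$ is adjacent to $s_2$ or $s_4$, and each of these is in $B$ or lies on no planar cap. So $q=0$.
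\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Lemma C]
Take $G$, $M'$ and $\beta$ from Lemmas \ref{lem:guts} and \ref{lem:open}, and $S\subset G$ from Proposition \ref{prop:halve}. Delete any annuli of $S$ whose boundary lies in $\gamma$. After sliding, these are product annuli, so $G_S$ stays taut and $\rho(G_S)$ is unchanged. Slide the remaining circles of $S\cap\gamma$ into $R_+(G)$.

Now $S$ crosses each suture of $G$ with constant sign, and it has algebraic intersection zero with the boundary of each cap of $\Sigma'$. So there are disjoint oriented arcs in $\Sigma'$ that join the crossing points to each other or to the free boundary. Extend $S$ by the vertical rectangles over these arcs to a surface $S'\subset M'$. Any new circle of $S'\cap R(M')$ has non-zero algebraic intersection with a suture of $G$, so it is essential.

The annuli between $G$ and $\Sigma'\times I$ become product discs and product annuli in $M'_{S'}$. They decompose it into $G_S$ and a product.

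We check that the spun surface of $S'$ contains no sphere or torus. A component of $S$ that met $R(G)$ before sliding spirals to infinity, because $S$ was groomed. Any other component of $S$ has negative Euler characteristic, and is an essential subsurface of the spun surface.

So $M'_{S'}$ is taut, and Lemma \ref{lem:spin} applies. For $M''=M'\langle S'\rangle$ we obtain
\[
\rho(M'')=\rho(G_S)\le\tfrac12\rho(G)=\tfrac12\rho(M),\qquad
\delta(M)\le\delta(M')+1\le\delta(M'')+2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Every admissible sutured manifold satisfies $\delta(M)\le2\lfloor\log_2\rho(M)\rfloor$.
\end{thm}

\begin{proof}
We use induction on $k=\lfloor\log_2\rho(M)\rfloor$, which is non-negative by Proposition \ref{prop:decomp}.

While some component is not prime, decompose it along a horizontal surface that witnesses this. Each step adds an incompressible surface with boundary in $\gamma$ that is disjoint from, and not parallel to, $R$ and the earlier surfaces. By Haken finiteness the process stops. Each resulting component $M_i$ has $\rho(M_i)\le\rho(M)$, and $\delta(M)\le\max_i\delta(M_i)$ by Lemma \ref{lem:free}.

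If $M_i$ is a product, then $\delta(M_i)=0$. Otherwise Lemma C gives $M''$ with $1\le\rho(M'')\le\frac12\rho(M)$. Then $k\ge1$, and $\delta(M_i)\le2(k-1)+2$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:taut}.

For (2), represent $\alpha$ as in (G2), and delete the tori to get $S$. By Proposition \ref{prop:decomp}, $O_S$ meets the support of $SFH(M)$. By (F1) and the adjunction inequality, it does so exactly where the non-closed part of $S$ and all closed components attain their minima. Tori pair trivially with the support. Hence $\rho(M_S)=\rk SFH_\alpha(M)$.

Slide the circles of $S\cap\gamma$ into $R_+$ and spin. A component of $S$ with boundary spirals to infinity or lies in a component of the spun surface that meets $\gamma$. So Lemma \ref{lem:spin} applies, and gives a good foliation of depth at most $2k+1$. Take $L$ to be the union of the leaves that meet $S$.

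Separating tori are zero in $H_2(M,\bdd M)$. If $k=0$, then $M_S$ has a foliation of depth zero and so is a product. It contains no incompressible torus, so nothing was deleted.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
In (1), the complement of the Seifert surface is taut, and its sutured Floer homology is $\hfk(Y,K,g)$ \cite[Thm.\,1.5]{Ju08}. In (2), apply the excision of Lemma \ref{lem:closed} to $Y$ and a closure of $Z$. It gives $\rho(Y_F)=\rk HF^+(Y|F)$. In both cases, apply Theorem \ref{thm:main} and glue $R_+$ to $R_-$.
\end{proof}

\begin{rmk}\label{rmk:coeff}
If $H_2(M)=0$, then a closed component of a surface giving a taut decomposition is a null-homologous torus, and is deleted. By Mayer--Vietoris, every manifold in the induction again has $H_2=0$. So (F3) and (F4) are never needed, and Theorem A then holds over any field.
\end{rmk}

\section{Examples}\label{sec:examples}

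\subsection{The knots}

Let $U$ be the exterior of the right-handed trefoil, with meridian $m$ and longitude $\ell$. Its group is the braid group $B_3$, whose centre is generated by $z=m^6\ell$. The commutator subgroup is the group of the fibre, a once-punctured torus bounded by $\ell$.

We define manifolds $X_j$ with torus boundary, each with a basis $(\lambda_j,\eta_j)$ of $\pi_1(\bdd X_j)$. Let $X_0$ be a solid torus with core $c$, and choose the basis so that $\lambda_0=c^2$ and $\eta_0=c^{-1}$ in $\pi_1(X_0)$. With $P$ a pair of pants, put
\[
X_{j+1}=U\cup(P\times S^1)\cup X_j .
\]
The $S^1$-fibre is glued to $\ell$ and to $\lambda_j$, and two cuffs of $P$ are glued to $m$ and to $\eta_j$. On the remaining boundary torus, set
\[
\lambda_{j+1}=m\,\eta_j\lambda_j,\qquad\eta_{j+1}=\lambda_j .
\]
Writing $\Gamma_j=\pi_1(X_j)$, we have $\Gamma_{j+1}=B_3*_{\ell=\lambda_j}\Gamma_j$. Let $\Phi_j$ be the commutator subgroup of this copy of $B_3$, and let
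\[
\Gamma_j'=\Phi_j*_{\ell=\lambda_j}\Gamma_j\subset\Gamma_{j+1}.
\]
The group $\Gamma_0'$ is a closed non-orientable surface group. So none of the groups $\Gamma_j'$ and $\Gamma_{j+1}$ is free.

By induction, $X_j$ is irreducible and has the rational homology of a circle, generated by $\lambda_j$. Let $Y_j$ be its filling along $\lambda_j$, and let $K_j$ be the core of the filling. The fibre of $U$, extended by a vertical annulus, is a genus one Seifert surface for $K_{j+1}$. Its complement is $X_j$ with two sutures of slope $\lambda_j$, one of which is capped by a once-punctured torus.

\subsection{Their Floer homology}

\begin{proof}[Proof of Theorem B(2)]
By Lemma \ref{lem:rho}, $r_{j+1}$ is the rank for $X_j$ with two sutures of slope $\lambda_j$. For $j=0$ this rank is $2$, and the two $\Spin^c$ structures differ by $c$ \cite[\S9]{Ju10}. For $j\ge1$ it is the total rank of $\hfk(Y_j,K_j)$.

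The manifold $X_j$ is assembled from $j$ copies of one piece by a fixed gluing. So it has a Heegaard diagram with $O(j)$ intersection points, which is admissible because $H_2(X_j)=0$. This gives $r_j\le\kappa^j$.

It remains to show that $\hfk(Y_1,K_1)$ has rank $6$. Filling $X_1$ along $\lambda_1\eta_1^n$ gives $2/(2n+1)$ surgery on the trefoil. Thus $Y_1$ is the L-space obtained by $2$ surgery, and $H_1(Y_1)=\bZ/2$ is generated by $c$. The $\pm1$ surgeries on $K_1$ are the $2/3$ and $-2$ surgeries on the trefoil. Each has $\widehat{HF}$ of rank $4$.

Fix one of the two $\Spin^c$ structures on $Y_1$, and let $C_1,C_0,C_{-1}$ be the Alexander graded parts of its reduced knot Floer complex. Then $\dim C_{\pm1}=1$. The vertical and horizontal homologies have rank one, so $n_0=\dim C_0$ is $1$ or $3$. Write
\[
v\colon C_0\to C_{-1},\quad h\colon C_0\to C_1,\quad v'\colon C_1\to C_0,\quad h'\colon C_{-1}\to C_0
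\]
for the vertical and horizontal arrows of length one. The equation $\bdd^2=0$ gives $(v,h)\circ(v'+h')=0$ on $C_1\oplus C_{-1}$, and $v'h=h'v$ on $C_0$.

The genus is one, so the large surgery formula \cite{OS} applies to the $\pm1$ surgeries. Together they receive from this $\Spin^c$ structure the rank
\[
2(n_0+2)-2\rk(v,h)-2\rk(v'+h').
\]
If $n_0=1$, the first relation shows that this is at least $4$. If $n_0=3$, all four maps are non-zero. The second relation then gives $\ker v=\ker h$ and $\operatorname{im}v'=\operatorname{im}h'$, so the contribution is $6$. The two contributions add up to $8$. Hence $n_0=1$ for both structures, and $r_2=6$.
\end{proof}

\subsection{Their depth}

We first study actions on trees. All trees have oriented edges, and actions preserve the orientations. The signed number of edges between a vertex and its image defines a homomorphism to $\bZ$. It vanishes on elliptic elements and on commutators. Call an element \emph{tame} if it is elliptic or has a coherently oriented axis. A tame element on which the homomorphism vanishes is elliptic. For standard facts about trees see \cite{Se}.

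\begin{lemma}\label{lem:tree}
Let $\Gamma_{j+1}$ act on a tree with free edge stabilisers, and suppose $\lambda_{j+1}$ is tame. Then either $\Gamma_{j+1}$ fixes a vertex, or all of the following hold: $\lambda_{j+1}$ is hyperbolic, $\Phi_j$ fixes an edge, and $\Gamma_j'$ fixes a vertex.
\end{lemma}

\begin{proof}
If $z$ is hyperbolic, then $B_3$ translates its axis, so $\Phi_j$ fixes that axis pointwise.

Suppose that $\ell=\lambda_j$ is hyperbolic. Let $\tau$ be signed translation length along its axis, normalised by $\tau(\lambda_j)=1$. This is a homomorphism on the centraliser of $\lambda_j$. By the first sentence $z$ is elliptic, so $\tau(m)=-\frac16$. We claim that
\[
\tau(\eta_j)\ge-\tfrac12,\qquad\text{and hence}\qquad\tau(\lambda_{j+1})=-\tfrac16+\tau(\eta_j)+1>0 .
\]
For $j=0$ we have $\tau(\eta_0)=-\frac12$. For $j\ge1$, either $\eta_j=\lambda_{j-1}$ is elliptic, or it translates in the same direction as $\lambda_j$ by the claim for $j-1$. This proves the claim. So $\lambda_{j+1}$ has the same axis as $\ell$, and this axis is coherently oriented. That is impossible, as $\ell$ is a commutator.

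Hence $\lambda_j$ is elliptic. It follows that $\Gamma_j$ fixes a vertex: this is clear for $j=0$, and holds by induction for $j\ge1$. Let $T'$ be the fixed tree of $\lambda_j$. On it, $\lambda_{j+1}$ acts as $m\eta_j$. The fixed set $T''$ of $\eta_j$ in $T'$ is the fixed set of $\Gamma_j$. For $j\ge1$ this holds because $\langle\lambda_j,\eta_j\rangle\cong\bZ^2$ fixes no edge.

\smallskip\noindent\emph{Case 1: $z$ is elliptic.}
Then $m$ is elliptic. Write $B_3=\langle x,y\mid x^2=y^3\rangle$, so that $x$, $y$ and the meridian $y^{-1}x$ are all elliptic. By Serre's lemma $B_3$ fixes a vertex. This is the only vertex fixed by $\langle m,\ell\rangle\cong\bZ^2$. If it were not in $T''$, then $m\eta_j$ would be a hyperbolic product of two elliptic elements, and so not tame. Hence $\Gamma_{j+1}$ fixes it.

\smallskip\noindent\emph{Case 2: $z$ is hyperbolic, with axis $A\subset T'$.}
If $T''$ missed $A$, the axis of $m\eta_j$ would cross the bridge from $T''$ to $A$ in one direction and its $m$-translate in the other. So $T''$ contains a vertex $w$ of $A$, and $\Gamma_j'$ fixes $w$.

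By normal forms in the amalgam, $\Phi_j$ and $\eta_j\Phi_j\eta_j^{-1}$ generate $\Phi_j*_\ell\Phi_j$. This is a closed surface group, so it fixes no edge. Hence $A\cap\eta_jA=\{w\}$. The translates of $[w,mw]$ under $m\eta_j$ therefore join without backtracking, and $\lambda_{j+1}$ is hyperbolic.
\end{proof}

Now let $\mF$ be a taut foliation of $X_n$, and let $\Lambda$ be the leaf space of its universal cover. By Novikov's theorem, which holds for continuous foliations \cite{So}, $\Lambda$ is a simply connected oriented 1-manifold, possibly non-Hausdorff. The stabilisers of its points are the fundamental groups of the leaves. These are free, since a closed leaf would separate $X_n$ and contradict tautness.

In what follows $\Omega\subset\Lambda$ is non-empty, open and connected. Each component of $\Lambda\setminus\Omega$ contains exactly one point of $\overline\Omega$. If a subgroup $\Gamma$ preserves $\Omega$, let $d(\Gamma,\Omega)$ be the supremum of the lengths of chains in $\Omega$, where the $\Gamma$-orbit of each point accumulates at the next. Thus $d(\Gamma_n,\Lambda)$ is the depth of $\mF$. A finite union $O$ of closed discrete orbits in $\Omega$ defines a tree $T_O$. Its edges are the points of $O$, and its vertices are the components of $\Omega\setminus O$.

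Call $g$ \emph{monotone} if some point $x\in\Lambda$ and its image $gx$ lie in a common interval. If $g$ also preserves $\Omega$, then $x$ can be found in $\Omega$. Indeed, either $\bigcup_ig^i[x,gx]$ meets $\Omega$, or it lies in one component of $\Lambda\setminus\Omega$. In the second case $g$ fixes a point of $\overline\Omega$, and we take $x$ near that point. It follows that a monotone element is tame on every $T_O$.

\begin{lemma}\label{lem:descend}
Let $\Gamma'\subset\Gamma$ be finitely generated groups preserving $\Omega$, with $\Gamma'$ not free. If $\Gamma'$ fixes a vertex of every $T_O$, then it preserves some $\Omega'\subset\Omega$ with $d(\Gamma,\Omega)\ge d(\Gamma',\Omega')+1$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the closed discrete $\Gamma$-orbits in $\Omega$. Haefliger's theorem says that the closed leaves of a codimension one foliation form a closed set when $H_1$ of the manifold is finitely generated \cite[\S3.2]{Ha}. Applying it to the quotient by $\Gamma$ of the preimage of $\Omega$, we see that $Z$ is closed. It suffices to find a $\Gamma'$-invariant component $\Omega'$ of $\Omega\setminus Z$, since every chain in $\Omega'$ can then be lengthened in $\Omega$.

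As $\Gamma'$ fixes no point of $\Lambda$, it fixes exactly one vertex $\Omega_O$ of each $T_O$. For $p\in Z$, let $D_p$ be the component of $\Omega\setminus\{p\}$ that does not contain $\Omega_{\Gamma p}$. The set $W=\Omega\setminus\bigcup_pD_p$ is $\Gamma'$-invariant.

Choose a finite union $K$ of compact intervals with $\Gamma'K$ connected. Then $K$ meets every $\Omega_O$, since otherwise $\Gamma'$ would fix the point of $O$ through which $\Omega_O$ is left towards $\Gamma'K$. By compactness $W\ne\emptyset$.

Suppose $W$ contains a point outside $Z$, and let $\Omega'$ be its component of $\Omega\setminus Z$. Any other component is separated from $\Omega'$ by some $p\in Z$, and so lies in $D_p$. Hence $\Omega'$ is invariant.

Otherwise take $x\in W\subset Z$. Points $p_i\in Z$ converge to $x$ from the side opposite to $D_x$, or else an interval on that side would lie in $W\setminus Z$. For $g\in\Gamma'$, the point $gx$ lies in neither $D_x$ nor any $D_{p_i}$, so the $p_i$ also converge to $gx$. Thus $\Gamma'$ preserves this one-sided germ at $x$. If a generator moved $p_i$ for large $i$, its powers would make the orbit of $p_i$ accumulate in $[p_i,x]$. So $\Gamma'$ fixes $p_i$ for large $i$, a contradiction.
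\end{proof}

\begin{proof}[Proof of Theorem B(1)]
We prove two statements, for every $\Omega$ preserved by the group in question.
\begin{itemize}
\item[$(a_j)$] If $\Phi_j$ fixes a point of $\Lambda$, then $d(\Gamma_j',\Omega)\ge2j+1$.
\item[$(b_j)$] If $j\ge1$ and $\lambda_j$ is monotone, then $d(\Gamma_j,\Omega)\ge2j$.
\end{itemize}
The foliation of $\bdd X_n$ has no Reeb annuli, so $\lambda_n$ preserves a line in $\Lambda$ and is monotone. The theorem is therefore $(b_n)$ with $\Omega=\Lambda$.

\smallskip\noindent\emph{Proof of $(a_0)$.}
We may assume that the fixed point $y$ lies in $\overline\Omega$. Then $c^2y=y$, and $cy\ne y$ because $\Gamma_0'$ is not free. The points $y$ and $cy$, together with the points separating them, form a finite sequence of closed intervals, with consecutive endpoints distinct and non-separated \cite[\S3]{RSS}. The element $c$ reverses this sequence and preserves the orientation of $\Lambda$. So it exchanges two non-separated points $p$ and $cp$ in the middle. Their common one-sided germ lies in $\Omega$ and is preserved by $c$.

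Suppose $c^2$ acts trivially on this germ. Then so does $c$. In the cover of $X_n$ with group $\langle c\rangle$, the leaf $p$ contains a simple closed curve representing $c^2$. Its holonomy is trivial on one side, so it can be pushed to a simple closed curve in a nearby leaf with fundamental group $\langle c\rangle$. This is impossible, since an essential simple closed curve on an orientable surface is primitive.

So $\lambda_0=c^2$ moves some $x\in\Omega$ along an interval. As $\lambda_0$ is a commutator in $\Gamma_0'$, the orbit of $x$ cannot be closed and discrete. Hence $d(\Gamma_0',\Omega)\ge1$.

\smallskip\noindent\emph{$(a_j)$ implies $(b_{j+1})$.}
We may assume that $d(\Gamma_{j+1},\Omega)$ is finite, and use induction on it. If $\Gamma_{j+1}$ fixes a vertex of every $T_O$, Lemma \ref{lem:descend} gives an invariant $\Omega'$ with a smaller value, and we are done. Otherwise Lemma \ref{lem:tree} shows that $\Phi_j$ fixes a point of $\Lambda$, and that $\Gamma_j'$ fixes a vertex of every $T_O$. By Lemma \ref{lem:descend} and $(a_j)$, we get $d(\Gamma_{j+1},\Omega)\ge2j+2$.

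\smallskip\noindent\emph{$(b_j)$ implies $(a_j)$.}
The element $\lambda_j\in\Phi_j$ has a fixed point, so it is monotone. It is a commutator in $\Gamma_j'$, so it is elliptic on every tree $T_O$ for this group. By Lemma \ref{lem:tree}, $\Gamma_j$ fixes a vertex of each such tree. By Lemma \ref{lem:descend} and $(b_j)$, we get $d(\Gamma_j',\Omega)\ge2j+1$.
\end{proof}

By Corollary \ref{cor:knots} and Theorem B, the knots $K_1$ and $K_2$ have depth exactly two and four.

\end{document}
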